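# Barriers characterize the solvability of obstacle problems for least gradient functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kline solved the double obstacle, double boundary problem for least gradient functions for continuous data, in uniform domains whose boundary has finite, doubling, lower regular measure and positive mean curvature everywhere. We give a necessary and sufficient condition on an arbitrary bounded open set: the problem is always solvable if and only if almost every boundary point has a barrier. Under this condition it is solvable for semicontinuous boundary data and for measurable obstacles compatible with them. If boundary points have zero codimension one measure, the condition is also equivalent to solvability of the ordinary Dirichlet problem. Strict barriers characterize the existence of least solutions in the same way.

## 1. Introduction

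Throughout, $(X,d,\mu)$ is a complete metric space with a doubling measure supporting a $(1,1)$-Poincaré inequality. The set $\Omega\subset X$ is nonempty, bounded and open, with $\mu(X\setminus\Omega)>0$. We write $\|Du\|$ for total variation, $P(E,\cdot)=\|D\chi_E\|$ for perimeter, and $\mathcal H$ for the codimension one Hausdorff measure, built from the gauge $\mu(B(x,r))/r$. "Almost everywhere" refers to $\mu$ in $\Omega$ and to $\mathcal H$ on $\partial\Omega$.

### The problem

The *data* $(\psi_1,\psi_2,f,g)$ consist of measurable obstacles $\psi_1,\psi_2:\Omega\to[-\infty,\infty]$ and functions $f,g:\partial\Omega\to\mathbb R$. Let $\mathcal K$ be the set of $u\in BV(\Omega)$ such that $\psi_1\le u\le\psi_2$ a.e. and, for a.e. $z\in\partial\Omega$,

$$
\lim_{r\to0}\frac1{\mu(\Omega\cap B(z,r))}\int_{\Omega\cap B(z,r)}\big[(f(z)-u)_++(u-g(z))_+\big]\,d\mu=0. \tag{1}
$$

A *solution* is a minimizer of $\|Du\|(\Omega)$ in $\mathcal K$. It is the *least* solution if it lies a.e. below every solution.

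Condition (1) forces $f(z)\le g(z)$. If $f(z)=g(z)$, it is the definition of the statement that the trace $Tu(z)$ equals $f(z)$. If $Tu(z)$ exists, it is equivalent to Kline's condition $f(z)\le Tu(z)\le g(z)$.

Our solutions are therefore exactly the strong solutions of [K1] whenever $f=g$, and whenever BV functions on $\Omega$ have traces a.e. The latter holds in uniform domains, by [BS] and [LS, Theorem 3.4]. Example 5 shows why (1) is the right formulation on general open sets.

### Previous results

Sternberg, Williams and Ziemer [SWZ] solved the Dirichlet problem for continuous data in Euclidean Lipschitz domains whose boundary has nonnegative mean curvature and is not locally area minimizing. They showed that these conditions are necessary for solutions continuous on $\overline\Omega$. Ziemer and Zumbrun [ZZ] added a continuous obstacle. Anisotropic versions, under a "barrier condition" at every point of a Lipschitz boundary, are in [JMN, FM].

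Lahti, Malý, Shanmugalingam and Speight [LMSS] treated the Dirichlet problem in metric spaces, assuming $\mathcal H(\partial\Omega)<\infty$ and a curvature condition. We recall its pointwise form. If $P(B(z,r),X)<\infty$, let $E_{z,r}$ be the a.e. smallest minimizer of $P(E,\overline\Omega)$, equivalently of $P(E,X)$, among sets with $E\setminus\Omega=B(z,r)\setminus\Omega$. It exists by [LMSS, Proposition 3.7], whose proof does not use connectedness. The boundary has *positive mean curvature at $z$* if, for all small such $r$, the set $E_{z,r}$ contains a neighbourhood of $z$ up to a null set.

Dirichlet data that are continuous a.e. were treated in [Mo, G1, K2]. Meyer [Me] treated BV and fractional Sobolev Dirichlet data in mean convex Euclidean domains. His results go in a different direction and are not contained in ours.

For the problem above, the best result I know is the following.

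**Theorem (Kline [K1]).** *Assume that*

- **(H1)** *$\Omega$ is a uniform domain;*
- **(H2)** *$\mathcal H|_{\partial\Omega}$ is finite, doubling, and lower codimension one Ahlfors regular;*
- **(H3)** *$\mathcal H(\{z\})=0$ for all $z\in\partial\Omega$;*
- **(H4)** *$\partial\Omega$ has positive mean curvature at every point.*

*If $f,g\in C(\partial\Omega)$, $\psi_1,\psi_2\in C(\overline\Omega;[-\infty,\infty])$ and $\mathcal K\neq\emptyset$, then there is a solution. In fact there are a least and a greatest solution.*

### New results

For $v$ defined on $\Omega$ and $z\in\partial\Omega$, let $v_*(z)$ and $v^*(z)$ be the essential lower and upper limits of $v(x)$ as $\Omega\ni x\to z$. Call the data *admissible* if:

- **(D1)** there is $\Gamma\subset\partial\Omega$ with $\mathcal H(\partial\Omega\setminus\Gamma)=0$ such that $f|_\Gamma$ is lower semicontinuous and $g|_\Gamma$ is upper semicontinuous;
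- **(D2)** $f\le(\psi_2)_*$ and $\psi_1^*\le g$ a.e. on $\partial\Omega$;
- **(D3)** $\int_{\partial\Omega}(g-f-M)_+\,d\mathcal H<\infty$ for some $M\ge0$.

Condition (D3) holds if $f=g$, or if $f,g$ are bounded or integrable. Kline's data are admissible: for obstacles continuous on $\overline\Omega$, (D2) follows from (1) applied to any element of $\mathcal K$.

**Definition.** A measurable set $W$ is *inward minimizing* in an open set $U$ if $P(W,U)<\infty$ and
$$P(W,U)\le P(W\setminus S,U)\quad\text{for all measurable }S\Subset U.$$
A point $z\in\partial\Omega$ is a *barrier point* if for every $R>0$ there are $\rho>0$ and a set $W$, inward minimizing in $\Omega$, with
$$\Omega\cap B(z,\rho)\subset W\subset\Omega\cap B(z,R).$$
A measurable set $S\subset\Omega$ is *traceless* if $T\chi_S=0$ a.e. on $\partial\Omega$. We call $W$ *strict* if also $P(W,\Omega)<P(W\setminus S,\Omega)$ for every traceless $S\subset W$ with $\mu(S)>0$. If $W$ can always be chosen strict, $z$ is a *strict barrier point*.

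**Theorem A.** *The following are equivalent.*

- **(a)** *Almost every point of $\partial\Omega$ is a barrier point.*
- **(b)** *For all admissible data with $\mathcal K\ne\emptyset$ there is a solution.*
- **(c)** *For every Lipschitz $h:X\to\mathbb R$ there is a solution with data $(-\infty,h,h,h)$.*

*Under (H3) they are also equivalent to:*

- **(d)** *For every Lipschitz $h$ there is a solution of the Dirichlet problem, that is, with data $(-\infty,\infty,h,h)$.*

*Moreover, on any $\Omega$, every solution $u$ with admissible data satisfies*
$$f\le u_*\le u^*\le g\quad\text{a.e. on }\partial\Omega. \tag{2}$$

**Theorem B.** *The equivalences of Theorem A also hold with "strict barrier point" in (a) and "least solution" in (b), (c) and (d). When these conditions hold, greatest solutions exist too.*

**Theorem C.** *If $\partial\Omega$ has positive mean curvature at $z$ and $\mathcal H(\{z\})=0$, then $z$ is a strict barrier point. Consequently the conclusions of Kline's theorem hold without (H1) and (H2), with (H4) required only a.e., and for all admissible data with $\mathcal K\neq\emptyset$.*

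Thus the sufficient conditions of [K1] are replaced by a necessary and sufficient one, and the obstacles need no interior regularity. For the Dirichlet problem, Theorem C also removes the hypothesis $\mathcal H(\partial\Omega)<\infty$ of [LMSS]. Section 6 shows that Theorem A applies to domains where positive mean curvature fails almost everywhere, and that (H3), (D1) and (D2) cannot be dropped.

The existence proof avoids the extension across $\partial\Omega$ used in [K1]. Instead, in the spirit of classical barrier arguments, we modify a minimizing sequence using countably many barriers so that the boundary condition survives in the limit. The use of submodularity follows [LMSS, K1]. The converse uses the truncation idea of [BDG] and a De Giorgi density estimate as in [KKLS].

## 2. Preliminaries

We use the following known facts. Here $U$ is open and all sets are measurable.

**(P1)** [Mi]. The total variation is a Borel measure. It is local on open sets, subadditive in $u$, and lower semicontinuous on $U$ under $L^1_{\rm loc}(U)$ convergence. The coarea formula $\|Du\|(U)=\int_{\mathbb R}P(\{u>s\},U)\,ds$ holds. A bounded sequence in $BV(U)$ has a subsequence converging a.e. and in $L^1_{\rm loc}(U)$. The limit lies in $BV(U)$ by Fatou's lemma.

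**(P2)** [L1, Lemma 3.1].
$$\|D\min\{u,v\}\|(U)+\|D\max\{u,v\}\|(U)\le\|Du\|(U)+\|Dv\|(U).$$

**(P3)** [HKLS, Lemma 3.2]. If $\eta:X\to[0,1]$ is $L$-Lipschitz and constant outside a ball $B$, and $P(E,U)<\infty$, then
$$\|D(\eta\chi_E)\|(U)\le\int_U\eta\,dP(E,\cdot)+L\mu(E\cap B).$$

**(P4)** (Sobolev–Poincaré inequality; see [L1, Section 2].) There are $Q>1$ and $C_I$ such that, with $\kappa=Q/(Q-1)$, for every ball $B$ of radius $R$,
$$\left(\frac{\min\{\mu(B\cap E),\mu(B\setminus E)\}}{\mu(B)}\right)^{1/\kappa}\le C_IR\,\frac{P(E,X)}{\mu(B)}.$$
Taking $B\supset\Omega$ with $\mu(B\setminus\Omega)>0$ gives
$$\mu(E)\le C_\Omega P(E,X)\quad\text{for }E\subset\Omega. \tag{3}$$

**(P5)** [A, AMP], [L2, Theorem 1.1]. Let $\partial^*E$ be the set of points where both $E$ and its complement have positive upper density. Then $P(E,U)<\infty$ if and only if $\mathcal H(\partial^*E\cap U)<\infty$. In that case $P(E,A)$ and $\mathcal H(\partial^*E\cap A)$ are comparable for Borel $A\subset U$, with constants depending only on $X$.

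**(P6)** [L1, Theorem 3.16]. Suppose $S\subset\Omega$, $P(S,X)<\infty$, and $S$ has density zero at $\mathcal H$-a.e. point of $X\setminus\Omega$. Then $\chi_S$ is a limit, in the norm of $BV(X)$, of functions with compact support in $\Omega$.

The map $u\mapsto-u$ changes the data to $(-\psi_2,-\psi_1,-g,-f)$ and preserves admissibility. So every one-sided statement below has a *mirror version*.

**Lemma 1.** *Let $S\subset\Omega$ satisfy $P(S,\Omega)<\infty$ and $T\chi_S=0$ a.e. on $U\cap\partial\Omega$. Then $P(S,U)<\infty$ and $P(S,U\setminus\Omega)=0$.*

*Proof.* If $T\chi_S(z)=0$, then $S$ has density zero at $z$. Hence $\mathcal H((\partial^*S\cap U)\setminus\Omega)=0$, while $\mathcal H(\partial^*S\cap\Omega)<\infty$. Apply (P5). ∎

**Lemma 2.** *Let $u\in\mathcal K$, $t\in\mathbb R$ and $S\subset X$. Suppose $\psi_2\ge t$ a.e. on $S\cap\Omega$ and $g\ge t$ a.e. on $\overline S\cap\partial\Omega$. If $\tilde u\in BV(\Omega)$ equals $u$ off $S$ and $u\le\tilde u\le\max\{u,t\}$, then $\tilde u\in\mathcal K$.*

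*Proof.* The obstacle inequalities are clear. Near a point $z\notin\overline S$ the function is unchanged. If $g(z)\ge t$, the integrand in (1) does not increase when $u$ is replaced by $\tilde u$. ∎

**Lemma 3.** *For admissible data, a subset of $\mathcal K$ with bounded total variation is bounded in $L^1(\Omega)$.*

*Proof.* Fix $w\in\mathcal K$. For $u\in\mathcal K$ put $v=|u-w|$. The function $(v-(g(z)-f(z)))_+$ is at most the sum of the integrands in (1) for $u$ and $w$. So $\{v>t\}$ has density zero at a.e. $z\in\partial\Omega$ with $g(z)-f(z)<t$. By (3) and (P5),
$$\mu(\{v>t\})\le C\,P(\{v>t\},\Omega)+C\,\mathcal H(\{g-f\ge t\}).$$
Integrating over $t>M$ gives
$$\int_\Omega v\,d\mu\le M\mu(\Omega)+C\|Du\|(\Omega)+C\|Dw\|(\Omega)+C\int_{\partial\Omega}(g-f-M)_+\,d\mathcal H.\qquad∎$$

## 3. Barriers give solutions

**Lemma 4.** *Let $W\subset\Omega$ be inward minimizing in $\Omega$. Let $E\subset\Omega$ satisfy $P(E,\Omega)<\infty$, and suppose $W\setminus E$ is traceless. Then*
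$$P(E\cup W,\Omega)\le P(E,\Omega).$$
*The inequality is strict if $W$ is strict and $\mu(W\setminus E)>0$.*

*Proof.* The set $S=W\setminus E$ has finite perimeter in $\Omega$ by (P2). By Lemma 1 and (P6), there are $\varphi_k$ with compact support in $\Omega$ and $\varphi_k\to\chi_S$ in BV norm. Then $w_k=\chi_{E\cup W}-\varphi_k$ tends to $\chi_E$ in the norm of $BV(\Omega)$.

Off the support of $\varphi_k$ we have $w_k\ge\chi_W$. So for $0<s<1$ the set $\{\min\{w_k,\chi_W\}>s\}$ is $W$ with a relatively compact subset of $\Omega$ removed. The coarea formula gives $\|D\min\{w_k,\chi_W\}\|(\Omega)\ge P(W,\Omega)$. By (P2),
$$\|D\max\{w_k,\chi_W\}\|(\Omega)\le\|Dw_k\|(\Omega).$$
Let $k\to\infty$ and use lower semicontinuity.

In the strict case $P(E\cap W,\Omega)>P(W,\Omega)$, and (P2) gives the strict inequality directly. ∎

**Lemma 5 (lifting).** *Let $u\in\mathcal K$, and let $W\subset\Omega$ be inward minimizing in $\Omega$. Suppose $\psi_2\ge t$ a.e. on $W$ and $f\ge t$ a.e. on $\overline W\cap\partial\Omega$. Define $\tilde u=\max\{u,t\}$ on $W$ and $\tilde u=u$ elsewhere. Then $\tilde u\in\mathcal K$ and $\|D\tilde u\|(\Omega)\le\|Du\|(\Omega)$. If $W$ is strict and $u$ is a solution, then $u\ge t$ a.e. on $W$.*

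*Proof.* Put $E_s=\{u>s\}$. The set $\{\tilde u>s\}$ is $E_s$ for $s\ge t$ and $E_s\cup W$ for $s<t$. If $s<t\le f(z)$, then
$$\chi_{W\setminus E_s}\le\frac{(f(z)-u)_+}{t-s}.$$
By (1), $W\setminus E_s$ has zero trace a.e. on $\overline W\cap\partial\Omega$. It clearly has zero trace off $\overline W$, so it is traceless. Lemma 4 and the coarea formula give the energy inequality. Since $g\ge f$ a.e., Lemma 2 gives $\tilde u\in\mathcal K$.

Suppose $W$ is strict and $\mu(W\cap\{u<t\})>0$. Then the inequality of Lemma 4 is strict for a.e. $s$ in an interval just below $t$. So $u$ is not a solution. ∎

### Proof of (a) ⇒ (b) in Theorem A

Remove a null set from $\Gamma$ so that every point of $\Gamma$ is a barrier point at which (D2) and $f\le g$ hold.

**Step 1: countably many barriers.** Let $t\in\mathbb Q$ and $z\in\Gamma$ with $f(z)>t$. By (D1) and (D2) there is $R>0$ such that
$$f>t\ \text{ on }\Gamma\cap B(z,2R),\qquad\psi_2>t\ \text{ a.e. on }\Omega\cap B(z,2R).$$
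Choose $W$ and $\rho$ for this $R$ as in the definition of a barrier point. Since $X$ is separable, countably many of the balls $B(z,\rho)$ cover $\{z\in\Gamma:f(z)>t\}$. Doing this for all rational $t$ produces a countable list $(W_i,t_i,z_i,R_i,\rho_i)$.

The mirror construction produces a list $(W_j',s_j,z_j',R_j',\rho_j')$. Here $g<s_j$ on $\Gamma\cap B(z_j',2R_j')$, and $\psi_1<s_j$ a.e. on $\Omega\cap B(z_j',2R_j')$. Consider the inequalities
$$u\ge t_i\ \text{ a.e. on }W_i,\qquad u\le s_j\ \text{ a.e. on }W_j'. \tag{4}$$

Suppose $u$ satisfies (4) for all $i,j$. If $z\in\Gamma$ and $t<f(z)$ is rational, then $z\in B(z_i,\rho_i)$ for some $i$ with $t_i=t$, so $u_*(z)\ge t$. Thus $u_*\ge f$ on $\Gamma$, and likewise $u^*\le g$. In particular, $u$ satisfies (1) on $\Gamma$.

**Step 2: the barriers do not conflict.** We claim that $W_i\cap W_j'\neq\emptyset$ implies $t_i<s_j$. Indeed, in that case $d(z_i,z_j')<R_i+R_j'$. If $R_j'\le R_i$, then $z_j'\in\Gamma\cap B(z_i,2R_i)$, and so
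$$t_i<f(z_j')\le g(z_j')<s_j.$$
Otherwise the same chain holds at $z_i$.

**Step 3: passing to the limit.** Let $(u_k)$ be a minimizing sequence in $\mathcal K$. Apply to $u_k$ the liftings of Lemma 5 for $(W_i,t_i)$, $i\le k$. Then apply the mirror operations for $(W_j',s_j)$, $j\le k$. The result $v_k$ lies in $\mathcal K$, and $\|Dv_k\|(\Omega)\le\|Du_k\|(\Omega)$. By Step 2 the mirror operations preserve the lower bounds, so $v_k$ satisfies (4) for $i,j\le k$.

By Lemma 3 and (P1), a subsequence converges a.e. and in $L^1_{\rm loc}(\Omega)$ to some $u\in BV(\Omega)$. This function lies between the obstacles and satisfies (4) for all $i,j$. So $u\in\mathcal K$ by Step 1, and $u$ is a solution by lower semicontinuity. ∎

### Proof of (a) ⇒ (b) in Theorem B

We first record the usual comparison argument. Let $u,u'$ be solutions for data $(\psi_1,\psi_2,f,g)\le(\psi_1',\psi_2',f',g')$, with classes $\mathcal K,\mathcal K'$. Then $\min\{u,u'\}\in\mathcal K$ and $\max\{u,u'\}\in\mathcal K'$, because their integrands in (1) are bounded by the sum of those of $u$ and $u'$. By (P2), both are solutions. In particular $u\le u'$ if $u$ is least or $u'$ is greatest, which extends the comparison theorem of [K1].

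Now carry out Step 1 with strict barriers. By Lemma 5, *every* solution satisfies (4). The set $\mathcal S$ of solutions is nonempty, closed under minima, and bounded in $L^1(\Omega)$ by Lemma 3. Choose a decreasing sequence $u_k\in\mathcal S$ with
$$\int_\Omega u_k\,d\mu\to\inf_{v\in\mathcal S}\int_\Omega v\,d\mu.$$
Its $L^1$ limit $u$ satisfies (4), so it is a solution as in Step 3. For $v\in\mathcal S$ we have $\int\min\{u,v\}\,d\mu\ge\int u\,d\mu$, and hence $u\le v$ a.e. The mirror argument gives a greatest solution. ∎

## 4. Density estimates

**Lemma 6.** *There is $c>0$, depending only on $X$, with the following property. If $E$ is inward minimizing in $U$, $B(x,2R)\subset U$, and $\mu(E\cap B(x,R))\le c\,\mu(B(x,R))$, then $\mu(E\cap B(x,R/2))=0$.*

*Proof.* Choose $c\in(0,1/2]$ with $(8C_Ic)^\kappa\le2^{-Q}c$. Put $B=B(x,R)$ and $a(r)=\mu(E\cap B(x,r))/\mu(B)$. For $R/2\le r<r'\le R$ let
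$$\eta=\min\Big\{1,\frac{(r'-d(x,\cdot))_+}{r'-r}\Big\},\qquad b=\frac{a(r')\mu(B)}{r'-r}.$$

The superlevel sets of $(1-\eta)\chi_E$ at levels in $(0,1)$ have the form $E\setminus S$ with $S\Subset U$. By the coarea formula and (P3),
$$P(E,U)\le\|D((1-\eta)\chi_E)\|(U)\le\int_U(1-\eta)\,dP(E,\cdot)+b.$$
Thus $\int_U\eta\,dP(E,\cdot)\le b$. Since $\eta$ has compact support in $U$, (P3) now gives $\|D(\eta\chi_E)\|(X)\le2b$.

Some superlevel set of $\eta\chi_E$ at a level in $(0,1)$ therefore has perimeter at most $2b$. It lies between $E\cap B(x,r)$ and $E\cap B$, so (P4) yields
$$a(r)^{1/\kappa}\le\frac{2C_IR}{r'-r}\,a(r').$$
For $a_k=a((1+2^{-k})R/2)$ this reads $a_{k+1}\le(8C_I2^ka_k)^\kappa$. Since $a_0\le c$ and $\kappa(Q-1)=Q$, induction gives $a_k\le c\,2^{-kQ}$. Hence $a(R/2)=0$. ∎

The next lemma generalizes a localization lemma in [K1, Section 2].

**Lemma 7.** *Given $z\in\partial\Omega$ and $\delta>0$, there is $\varepsilon>0$ with the following property. Suppose*
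$$0<r<\varepsilon,\qquad\mu(B(z,r))/r<\varepsilon, \tag{5}$$
*and let $U=\{d(\cdot,z)>r\}$. If $E\subset\Omega$ is inward minimizing in $U$ and $P(E,U)\le\varepsilon$, then $\mu(E\setminus B(z,\delta))=0$.*

*Moreover, if $\mathcal H(\{z\})=0$, there are arbitrarily small $r$ satisfying (5).*

*Proof.* Take $\varepsilon\le\min\{1,\delta/2\}$ and $\eta=\min\{1,(d(\cdot,z)/r-2)_+\}$. This function vanishes near $X\setminus U$. By (P3) and doubling,
$$\|D(\eta\chi_E)\|(X)\le\varepsilon+\mu(B(z,3r))/r\le C\varepsilon.$$
By (3) and the coarea formula, $\int\eta\chi_E\,d\mu\le C\varepsilon$. Hence $\mu(E)\le C\varepsilon+\mu(B(z,3r))\le C'\varepsilon$.

Doubling gives $\inf_{x\in\Omega}\mu(B(x,\delta/4))>0$. For $x\in\Omega\setminus B(z,\delta)$ we have $B(x,\delta/2)\subset U$. So, for $\varepsilon$ small, Lemma 6 gives $\mu(E\cap B(x,\delta/8))=0$ for all such $x$. This proves the first claim.

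If $\mathcal H(\{z\})=0$, there are balls $B(x_k,r_k)\ni z$ with $r_k\to0$ and $\mu(B(x_k,r_k))/r_k\to0$. By doubling, $\mu(B(z,r_k))/r_k\to0$. ∎

We next show that level sets of solutions are inward minimizing even across $\partial\Omega$.

**Lemma 8.** *Let $u$ be a solution, and suppose $E=\{x\in\Omega:u(x)>t\}$ satisfies $P(E,\Omega)<\infty$. Let $U\subset X$ be open, with $\psi_1\le t$ a.e. on $U\cap\Omega$ and $g<t$ a.e. on $U\cap\partial\Omega$. Then $P(E,U)=P(E,U\cap\Omega)$, and $E$ is inward minimizing in $U$.*

*Proof.* If $g(z)<t$, then $\chi_E\le(u-g(z))_+/(t-g(z))$. So $T\chi_E=0$ a.e. on $U\cap\partial\Omega$, and Lemma 1 gives the first claim.

Let $S\Subset U$ and $F=E\setminus S$. We may assume $P(F,U)<\infty$. Since $F=E$ off $\overline S$, also $P(F,\Omega)<\infty$. For $\tau>0$ put
$$v_\tau=\min\{1,(u-t)_+/\tau\},\qquad\tilde u=(u-\tau v_\tau)+\tau\min\{v_\tau,\chi_F\}.$$
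Then $\tilde u\in BV(\Omega)$, $\tilde u=u$ off $S$, and $\min\{u,t\}\le\tilde u\le u$. By the mirror version of Lemma 2, $\tilde u\in\mathcal K$. With all variations taken over $\Omega$, the coarea formula and minimality give
$$\|D(u-\tau v_\tau)\|+\tau\|Dv_\tau\|=\|Du\|\le\|D\tilde u\|\le\|D(u-\tau v_\tau)\|+\tau\|D\min\{v_\tau,\chi_F\}\|.$$
By (P2), it follows that $\|D\max\{v_\tau,\chi_F\}\|(\Omega)\le P(F,\Omega)$. Letting $\tau\to0$ gives $P(E,\Omega)\le P(F,\Omega)$. The two perimeter measures agree on $\Omega\setminus\overline S$, so
$$P(E,U)=P(E,U\cap\Omega)\le P(F,U\cap\Omega)\le P(F,U).\qquad∎$$

**Proof of (2).** Let $z\in\Gamma$ be a point where (1) and (D2) hold. Take $t>g(z)$ with $P(\{u>t\},\Omega)<\infty$. By (D1) and (D2), Lemma 8 applies in a small ball $U$ about $z$. By (1), the set $\{u>t\}$ has density zero at $z$. Lemma 6 then shows that $u\le t$ a.e. near $z$. Almost every $t>g(z)$ is allowed, so $u^*(z)\le g(z)$. The mirror argument gives $u_*(z)\ge f(z)$. ∎

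## 5. Necessity, and positive mean curvature

### End of the proof of Theorem A

The data in (c) and (d) are admissible, and $h|_\Omega\in\mathcal K$. So (b) implies (c) and (d). The same holds in Theorem B.

Now assume either (c), or (d) and (H3). Fix $\delta>0$ and $z\in\partial\Omega$. In case (c) let $r=\delta$. In case (d) choose $r$ satisfying (5), with $\varepsilon$ from Lemma 7. Let $u$ be a solution for
$$h=(1-d(\cdot,z)/r)_+.$$
Then $\|Du\|(\Omega)\le\|Dh\|(\Omega)\le\mu(B(z,r))/r$. So there is $t\in(0,1)$ such that $W=\{u>t\}$ satisfies $P(W,\Omega)\le\mu(B(z,r))/r$. This set has three properties.

1. $W$ is inward minimizing in $\Omega$, by Lemma 8 with $U=\Omega$.
2. $\mu(W\setminus B(z,\delta))=0$. In case (c) this holds because $u\le h$. In case (d) it follows from Lemmas 8 and 7 with $U=\{d(\cdot,z)>r\}$.
3. For a.e. $y\in\partial\Omega\cap B(z,(1-t)r)$, the set $W$ contains some $\Omega\cap B(y,\rho)$ up to a null set. Indeed, (2) gives $u_*(y)\ge h(y)>t$.

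Finitely many of the balls $B(z,(1-t)r)$ cover $\partial\Omega$. Changing $W$ on a null set does not affect perimeters. So a.e. $y\in\partial\Omega$ satisfies the definition of a barrier point for $R=2\delta$. Taking $\delta=1/n$ for $n=1,2,\dots$ proves (a). ∎

### End of the proof of Theorem B

It remains to show that the set $W$ above is strict when $u$ is the least solution. All perimeters are taken in $\Omega$.

Let $S\subset W$ be traceless, put $F=W\setminus S$, and suppose $P(F)\le P(W)$. For a.e. $s>t$, the set $E_s=\{u>s\}\subset W$ has finite perimeter. Lemma 4, applied to $E_s\cup F$, gives $P(E_s\cup F)\ge P(W)\ge P(F)$. By (P2),
$$P(E_s\setminus S)=P(E_s\cap F)\le P(E_s).$$

Define $\tilde u=t$ on $S$ and $\tilde u=u$ elsewhere. Its superlevel sets are $\{u>s\}$ for $s<t$ and $E_s\setminus S$ for $s>t$. Hence $\|D\tilde u\|(\Omega)\le\|Du\|(\Omega)$. Also $\tilde u\le u$, and for $y\in\partial\Omega$,
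$$(h(y)-\tilde u)_+\le(h(y)-u)_++\chi_S.$$
Since $S$ is traceless and $\psi_1=-\infty$, we get $\tilde u\in\mathcal K$. So $\tilde u$ is a solution, and $\tilde u<u$ on $S$. As $u$ is least, $\mu(S)=0$. ∎

### Proof of Theorem C

Fix $\delta>0$, take $\varepsilon$ from Lemma 7, and choose a small $r$ satisfying (5). The coarea formula for $(1-d(\cdot,z)/r)_+$ gives $r'\in(0,r)$ with $P(B(z,r'),X)\le\varepsilon$. Let $E=E_{z,r'}$ and $W=E\cap\Omega$. Then $P(E,X)\le\varepsilon$. By positive mean curvature, $W$ contains some $\Omega\cap B(z,\rho)$ up to a null set.

In $U=\{d(\cdot,z)>r\}$ the sets $W$ and $E$ coincide. For $S\Subset U$, the set $E\setminus S$ is a competitor in the definition of $E$. So $W$ is inward minimizing in $U$, and Lemma 7 gives $\mu(W\setminus B(z,\delta))=0$.

Finally, let $S\subset W$ be traceless with $P(W\setminus S,\Omega)\le P(W,\Omega)$. Then $P(S,\Omega)<\infty$, so $P(S,X\setminus\Omega)=0$ by Lemma 1. By subadditivity,
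$$P(E\setminus S,X)\le P(W\setminus S,\Omega)+P(E,X\setminus\Omega)\le P(E,X).$$
Thus $E\setminus S$ is also a minimizer. Since $E$ is the smallest one, $\mu(S)=0$. Sets $S\Subset\Omega$ are traceless, so $W$ is inward minimizing in $\Omega$ and strict. The last assertion of Theorem C follows from Theorem B. ∎

## 6. Examples and sharpness

Consider $\mathbb R^n$ with Lebesgue measure and any norm. Suppose a linear function $\ell$, restricted to $\overline\Omega\cap\overline B(z,R_0)$, has a strict maximum at $z\in\partial\Omega$. The caps
$$\Omega\cap B(z,R_0)\cap\{\ell>\ell(z)-\tau\}$$
shrink to $z$ as $\tau\to0$. For small $\tau$ they are inward minimizing in $\Omega$, because half-spaces minimize perimeter under compact perturbations. So $z$ is a barrier point.

**Example 1 (unions of balls).** Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded union of open Euclidean balls that is locally finite outside a closed $\mathcal H$-null set. Distinct spheres meet in null sets, so near a.e. boundary point $\Omega$ coincides with a single ball. Hence Theorem A applies, and BV functions have traces a.e.

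This class includes non-uniform domains with $\mathcal H(\partial\Omega)=\infty$, such as a thin chain of discs along the spiral $e^{i\theta}/\theta$, $\theta\ge1$.

It also includes the nonconvex union of two overlapping discs, where (H4) fails at each corner $z$. Indeed, for small $r$ the set $B(z,r)\setminus\Omega$ lies in a closed half-plane with $z$ on its edge. Intersecting with a half-plane does not increase the perimeter of a bounded set, so $E_{z,r}$ lies in that half-plane too.

**Example 2 (positive mean curvature may fail a.e.).** Give $\mathbb R^2$ the maximum norm, so that $\|Du\|=|D_1u|+|D_2u|$. Let $\Omega$ be the Euclidean unit disc. Every boundary point is a barrier point, so Theorem A applies.

If $z\in\partial\Omega$ is off the axes and $r$ is small, then $B(z,r)\setminus\Omega$ meets each axis-parallel line in an interval. By slicing, no bounded superset has smaller perimeter. So $E_{z,r}=B(z,r)\setminus\Omega$, and positive mean curvature fails at $z$. The Dirichlet problem for such norms was studied in [G2].

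**Example 3 ((H3) cannot be dropped).** Take $X=\mathbb R$, $d\mu=\omega\,dx$ and $\Omega=(-1,1)$. Let $\omega$ be even, with $\omega(0)=1$, $\omega(1/2)=3$, $\omega=2$ on $[1,\infty)$, and linear in between. A unit jump at $x$ costs $\omega(x)$.

Every Dirichlet problem is therefore solved by a single jump at $0$, and $E_{1,r}=(0,1+r)$ for $r<1$. Thus (d), (H1), (H2) and (H4) hold.

A barrier $W\subset(1/2,1)$ at the point $1$ would be, up to a null set, a finite union of intervals, with last interval $(a,1)$. Moving $a$ to the right lowers the perimeter. So $1$ is not a barrier point, and $\mathcal H(\{1\})>0$. By Theorem A, (c) fails. Hence both the implication (d) ⇒ (a) and Kline's theorem are false without (H3).

**Example 4 ((D1) and (D2) cannot be dropped).** Let $\Omega$ be the unit disc in the Euclidean plane. Spradlin and Tamasan [ST] found a Cantor set $K\subset\partial\Omega$ such that the Dirichlet data $\chi_K$ have no solution. The data $\pm\chi_K$ show that neither half of (D1) can be dropped.

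We now show that (D2) cannot be dropped, even with $\mathcal K\ne\emptyset$ and $f=g=0$. For $k\ge0$ let $r_k=1-4^{-k}$ and $N_k=2^{k+5}$. Let $J_k$ be the set of angles within $N_k^{-2}$ of $(2\pi/N_k)\mathbb Z$. In polar coordinates put
$$A_k=\{r_k<r<r_{k+1},\ \theta\in J_k\},\qquad A=\bigcup_kA_k.$$
Take the data $(\chi_A,\infty,0,0)$. Since $P(A_k,\Omega)\le2^{6-k}$, the function $\chi_A$ is a BV limit of compactly supported functions, so it has zero trace. The sets $A\cup B(0,r_k)$ show that $\mathcal K\neq\emptyset$ and $\inf_{\mathcal K}\|Du\|(\Omega)\le2\pi$.

Let $\sigma_k$ be the continuous, odd, $2\pi/N_k$-periodic function with slope $-1$ off $J_k$ and constant slope on $J_k$. Then $|\sigma_k|\le\pi/N_k$. Define
$$Z=r\,e_r+2r\sigma_k(\theta)\,e_\theta\qquad(r_k\le r<r_{k+1}).$$
The radial component is continuous, so the distributional divergence is $2+2\sigma_k'$. It is nonnegative, vanishes a.e. off $A$, and has integral $2\pi$. Also
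$$|Z|^2\le r^2+4\pi^2N_k^{-2}\le\frac{1+r^2}2=:m^2.$$

Let $u\in\mathcal K$. Truncating, we may assume $0\le u\le1$ and $u=1$ on $A$. Since $Tu=0$, shrinking and mollifying the zero extension of $u$ gives $u_j\in C_c^\infty(\Omega;[0,1])$ converging strictly to $u$. Therefore
$$2\pi=\int_\Omega u\operatorname{div}Z\,dx=-\lim_j\int_\Omega Z\cdot\nabla u_j\,dx\le\int_\Omega m\,d\|Du\|<\|Du\|(\Omega),$$
because $m<1$ in $\Omega$. So there is no solution.

**Example 5 (why (1) is used).** Let $\Omega\subset\mathbb R^2$ be the union of the discs with centres $(j2^{-k},\pm2^{-k})$ and radii $8^{-k}$, where $k\ge2$ and $0\le j\le2^k$. Its boundary consists of the circles and the segment $L=[0,1]\times\{0\}$. Every boundary point is a barrier point; on $L$, use unions of whole discs.

Let $A$ be the union of the concentric discs of radii $16^{-k}$. Take $f=-1$ and $g=1$. Let $\psi_1=\psi_2=\operatorname{sign}x_2$ on $A$, with no obstacle elsewhere. These data are admissible. The only solution is $u=\operatorname{sign}x_2$, which has zero energy and, by symmetry, no trace at any point of $L$.

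Replace $u$ by $0$ outside $A$ in all discs with $k>n$. This gives elements of $\mathcal K$ that have traces everywhere and whose energies tend to $0$ as $n\to\infty$. So if the existence of $Tu$ were required also where $f<g$, there would be no minimizer.
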